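\documentclass{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\setkomafont{title}{\normalfont}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\per}{\mathcal{T}}
\newcommand{\proj}{\mathcal{P}}
\newcommand{\osc}{\mathcal{P}_\bot}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sol}{\mathcal{A}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\embeds}{\hookrightarrow}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Div}{div}

\begin{document}
\title{A short existence proof for time-periodic viscous flow past a body}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The theorems of Galdi and Kyed on time-periodic flow past a translating body
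are given a short proof. Both are covered: maximal regularity of the
time-periodic Oseen system in a three-dimensional exterior domain, and
existence of a strong Navier--Stokes flow for small data. The main point is
that the Oseen operator commutes with solenoidal cut-offs up to a compact
operator in which time does not appear. The nonlinear theorem is obtained
under its original smallness assumption, together with a necessary
compatibility condition on the boundary values that is missing from the
original statement.
\end{abstract}

\section{Introduction}

Let a body $\mathcal{B}\subset\R^3$ translate through a liquid of viscosity
$\nu>0$ with velocity $-u_\infty(t)e_1$, where $u_\infty$ has period $\per$.
In coordinates that travel with the body, the liquid fills a fixed exterior
domain $\Omega$, and its velocity $u$ and pressure $p$ obey
\begin{equation}\label{NS}
\left\{\begin{aligned}
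&\partial_tu+u_\infty\partial_1u+u\cdot\nabla u=\nu\Delta u-\nabla p+f
  &&\text{in }\R\times\Omega,\\
&\Div u=0&&\text{in }\R\times\Omega,\\
&u=u_*&&\text{on }\R\times\partial\Omega,\\
&u\to0&&\text{as }|x|\to\infty.
\end{aligned}\right.
\end{equation}
The force $f$ and the boundary values $u_*$ are $\per$-periodic, and so is the
solution we look for. The time average $\lambda$ of $u_\infty$ is assumed to
be positive. The condition at infinity is expressed through summability of $u$.

\textsc{Galdi} and \textsc{Kyed} proved maximal $L^q$ regularity for the
linearization of \eqref{NS} \cite[Theorem 5.1, Corollary 5.5]{GK}, and deduced
that \eqref{NS} has a strong solution for small data \cite[Theorem 6.1]{GK}.
These results are proved below under the same numbers, with the full range of
exponents and for boundaries of class $C^2$. The last of them needs a
correction: its hypotheses admit boundary values that no solenoidal field in
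the asserted solution class can attain (Remark \ref{rem:counter}). Theorem
\ref{thm:nonlin} gives the original conclusion for all other data, and for
every $\lambda>0$.

The difficulty lies in the linear problem for data with zero time average. We
split a solenoidal field into a solenoidal part near the body and one far from
it. Once the Helmholtz projection is applied, all errors caused by this
splitting, the pressure included, have the form $Ku(t)$ with a fixed compact
operator $K$ on $W^{2,s}(\Omega)$. Rellich's theorem is enough to see this,
and such errors disappear along weakly null sequences. The near part is
controlled by the classical Stokes estimate in a bounded domain, which is also
an input in \cite{GK}. For the far part, we average Duhamel's formula for the
heat kernel over one period. Hence the Oseen operator has closed range, and
surjectivity need only be checked on single Fourier modes.

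Time-periodic Navier--Stokes flow has been studied since \textsc{Serrin}
\cite{Serrin}; for weak solutions around a moving body see \cite{GSi}. Two
routes to the $L^q$ estimates in an exterior domain are known to us. That of
\cite{GK}, modelled on the planar theory of \textsc{Galdi} \cite{Galdi2D}, uses
the periodic whole-space theory of \textsc{Kyed} \cite{Kyed}, a quantitative
pressure estimate, and a space-time bootstrap based on an embedding theorem
proved by transference of multipliers. That of \textsc{Eiter}, \textsc{Kyed}
and \textsc{Shibata} \cite{EKS,ES}, related to the work of \textsc{Arendt} and
\textsc{Bu} \cite{AB}, uses $\mathcal{R}$-bounds for the exterior resolvent
problem, an operator-valued multiplier theorem and transference. It already
yields mixed-norm estimates and, for other classes of data, solutions for
large $\lambda$. None of these tools is needed here. We quote no result on
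time-periodic problems, and no result on evolution or resolvent problems in
exterior domains.

Several ingredients are borrowed. Localization with a divergence correction,
uniqueness by duality, and the argument by contradiction all occur in
\cite{Galdi2D,GK}. That the pressure is of lower order is exploited, in
quantitative form, in those papers and in \cite{GHHS}. Lemma \ref{lem:compact}
is a variant of the Aubin--Lions lemma \cite{Lions}. The effect of a
time-dependent boundary flux on the decay of the flow is described by
\textsc{Eiter} and \textsc{Silvestre} \cite{ESi}.

\section{Notation}

Throughout, $\Omega=\R^3\setminus\overline{\mathcal{B}}$ is an exterior domain
of class $C^2$ with outer normal $n$, and $0\in\mathcal{B}$. We write $B_\rho$
for the ball $\{|x|<\rho\}$, fix $R$ with $\overline{\mathcal{B}}\subset B_R$,
and put
\[
A:=\{R<|x|<4R\},\qquad G_0:=\Omega\cap B_{5R},\qquad G_1:=\R^3.
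\]
We also fix $\chi_0\in C_0^\infty(B_{3R})$ with $\chi_0=1$ on $B_{2R}$, and let
$\chi_1:=1-\chi_0$. The norms of $L^s$ and $W^{k,s}$ in the space variable are
$\norm{\cdot}_s$ and $\norm{\cdot}_{k,s}$. If no domain is indicated, it is
$\Omega$. Scalar and vector-valued spaces are denoted alike, and
$[\cdot,\cdot]$ is the commutator. Finally,
\[
M:=-\nu\Delta+\lambda\partial_1,\qquad L:=\partial_t+M.
\]
Unless stated otherwise, constants $C$ may depend on
$\Omega,\nu,\per,\lambda$ and the exponents.

\section{Preliminaries}

Periodic functions are regarded as functions on $\T:=\R/\per\Z$, and
$L^m(X)$, $W^{1,m}(X)$ stand for $L^m(\T;X)$, $W^{1,m}(\T;X)$. The time average
of $u$ is $\proj u$, and $\osc u:=u-\proj u$. A subscript $\bot$ on a space
selects the elements with $\proj u=0$. For $m,s\in(1,\infty)$ we use the
reflexive spaces
\begin{align*}
E^{m,s}(G)&:=W^{1,m}(L^s(G))\cap L^m(W^{2,s}(G)),\\
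\cE^{m,s}(G)&:=\{u\in E^{m,s}_\bot(G)\mid \Div u=0,\ u=0\text{ on }\partial G\}.
\end{align*}
Thus $E^{q,q}$ is the space $W^{1,2,q}_{\mathrm{per}}(\R\times\Omega)$ of
\cite{GK}. For $\lambda>0$ and $q\in(1,2)$, the Banach space $X^q_\lambda$
consists of the time-independent fields on $\Omega$ with finite norm
\[
\norm{v}_{X^q_\lambda}:=\lambda^{1/2}\norm{v}_{\frac{2q}{2-q}}
+\lambda^{1/4}\norm{\nabla v}_{\frac{4q}{4-q}}
+\lambda\norm{\partial_1v}_q+\norm{\nabla^2v}_q .
\]
By Sobolev's inequality \cite[Theorem II.6.1]{Galdi}, this norm also controls
$\norm{\nabla v}_{3q/(3-q)}$.

Apart from textbook analysis, including Mikhlin's theorem on $\R^3$, we rely on
five classical facts. Each has a counterpart among the results quoted in
\cite{GK}. Let $m,s\in(1,\infty)$.

\begin{itemize}
\item[(F1)] \emph{Helmholtz decomposition} \cite[Sections III.1, III.2]{Galdi}.
For $G\in\{\Omega,G_0,G_1\}$, the space $L^s(G)$ is the topological direct sum
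of $L^s_\sigma(G)$, the solenoidal fields with zero normal trace, and the space
of gradients in $L^s(G)$. The former annihilates the gradients in $L^{s'}(G)$.
The projections onto $L^s_\sigma(G)$ are denoted by $H,H_0,H_1$, respectively.

\item[(F2)] \emph{Bogovski\u\i's operator} \cite[Section III.3]{Galdi},
\cite{BS}. There is a linear operator $\mathfrak{B}$, bounded from
$W^{k,s}_0(A)$ to $W^{k+1,s}_0(A)$ for all $k\ge0$ and all $s$, such that
$\Div\mathfrak{B}g=g$ whenever $\int_Ag\dd x=0$.

\item[(F3)] \emph{Steady Stokes system in $G_0$} \cite[Theorem IV.6.1]{Galdi}.
Let $g\in L^s(G_0)$, and let $h\in W^{2-1/s,s}(\partial G_0)$ have zero total
flux. Then $-\nu\Delta v+\nabla p=g$, $\Div v=0$, $v|_{\partial G_0}=h$ has
exactly one weak solution $v\in W^{1,s}(G_0)$, and $(g,h)\mapsto v$ is bounded
into $W^{2,s}(G_0)$.

\item[(F4)] \emph{Steady Oseen system} \cite[Theorem VII.7.1]{Galdi}. Let
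$0<\lambda\le\lambda_0$ and $q\in(1,2)$. For $g\in L^q$ and
$h\in W^{2-1/q,q}(\partial\Omega)$, the problem $Mv+\nabla p=g$, $\Div v=0$,
$v|_{\partial\Omega}=h$ has exactly one solution
$(v,\nabla p)\in X^q_\lambda\times L^q$. The solution operator is bounded, and
uniformly so in $\lambda\in(0,\lambda_0]$ if $q<\frac32$.

\item[(F5)] \emph{Initial-value problem in $G_0$ and in $\R^3$}
\cite{Sol}, \cite[Theorem 2.8]{GigaSohr}; see \cite{FKS} for boundaries that
are merely $C^{1,1}$. Let $J=(0,\tau)$ be bounded and $j\in\{0,1\}$. If
$U\in W^{1,m}(J;L^s_\sigma(G_j))\cap L^m(J;W^{2,s}(G_j))$ vanishes at $t=0$ and
on $\partial G_j$, then its norm in this space is at most
$C(\tau)\norm{\partial_tU-\nu H_j\Delta U}_{L^m(J;L^s(G_j))}$. For $j=1$ this is
an estimate for the heat equation.
\end{itemize}

\section{Embeddings and Compactness}

Two elementary properties of $E^{m,s}$ are required. The first enters only in
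the nonlinear problem.

\begin{lem}\label{lem:embed}
For $m,s\in(1,\infty)$ and $r\in[2,\infty)$,
\[
E^{m,s}\embeds L^\infty(L^s)\cap L^{2m}(W^{1,s}),\qquad
E^{r,r}\embeds L^\infty(W^{1,r}).
\]
\end{lem}

\begin{proof}
The first embedding follows from $W^{1,m}(L^s)\embeds L^\infty(L^s)$ and
$\norm{w}_{1,s}^2\le C\norm{w}_s\norm{w}_{2,s}$. For the second, extension and
approximation allow us to take a real scalar $w\in C_0^\infty(\T\times\R^3)$.
Then
\[
\Big|\frac{\mathrm d}{\mathrm dt}\norm{\partial_iw}_r^r\Big|
=r(r-1)\Big|\int_{\R^3}|\partial_iw|^{r-2}\,\partial_i^2w\,\partial_tw\dd x\Big|
\le C\big(\norm{w}_{2,r}^r+\norm{\partial_tw}_r^r\big),
\]
and a periodic function is bounded by its average plus its variation over a
period.
\end{proof}

\begin{lem}\label{lem:compact}
Let $K$ be a compact linear operator from $W^{2,s}$ into a Banach space $X$. If
$u_k\rightharpoonup0$ in $E^{m,s}$, then $Ku_k\to0$ in $L^m(X)$.
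\end{lem}

\begin{proof}
A sequence that is bounded in $W^{2,s}$ and tends to zero in $L^s$ is weakly
null in $W^{2,s}$, so its image under $K$ tends to zero. Hence for each
$\delta>0$ there is $C_\delta$ with
$\norm{Kv}_X\le\delta\norm{v}_{2,s}+C_\delta\norm{v}_s$. With
$u^h(t):=h^{-1}\int_t^{t+h}u\dd\tau$, this gives
\[
\norm{K(u_k-u_k^h)}_{L^m(X)}\le(2\delta+C_\delta h)\norm{u_k}_{E^{m,s}}.
\]
For fixed $h$, the maps $u\mapsto u^h(t)$ are bounded from $E^{m,s}$ to
$W^{2,s}$, uniformly in $t$. Thus $Ku_k^h(t)\to0$ boundedly for every $t$, and
so $Ku_k^h\to0$ in $L^m(X)$. Now let $k\to\infty$, $h\to0$ and $\delta\to0$, in
this order.
\end{proof}

\section{Linearized Problem}

We turn to the time-periodic Oseen system
\begin{equation}\label{Oseen}
Lu+\nabla p=F,\quad\Div u=0\quad\text{in }\T\times\Omega,\qquad
u=0\quad\text{on }\T\times\partial\Omega.
\end{equation}
Its time average is covered by (F4), so we first assume $\proj F=0$. The case
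$m=s$ of the following theorem contains \cite[Theorem 5.1]{GK}.

\begin{thm}\label{thm:lin}
Let $m,s\in(1,\infty)$ and $|\lambda|\le\lambda_0$. For every
$F\in L^m_\bot(L^s)$, problem \eqref{Oseen} has a solution with
$u\in\cE^{m,s}$ and $\nabla p\in L^m_\bot(L^s)$, and
\begin{equation}\label{est}
\norm{u}_{E^{m,s}}+\norm{\nabla p}_{L^m(L^s)}
\le C(m,s,\Omega,\nu,\per,\lambda_0)\,\norm{F}_{L^m(L^s)}.
\end{equation}
Every solution in the corresponding class with any other exponents
$\tilde m,\tilde s\in(1,\infty)$ has the same $u$, and the same $p$ up to a
function of time.
\end{thm}

The proof uses three lemmas and the cut-off operators
\[
S_jv:=\chi_jv-Q_jv,\qquad Q_jv:=\mathfrak{B}(\nabla\chi_j\cdot v)
\qquad(j=0,1),
\]
where both terms are extended by zero. By (F2), $Q_j$ is bounded from
$W^{k,s}$ to $W^{k+1,s}_0(A)$, and $S_j$ from $W^{k,s}$ to $W^{k,s}(G_j)$.
Moreover $S_0v+S_1v=v$ in $\Omega$, and $S_0v=0$ outside $B_{4R}$. If $v$ is
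solenoidal with zero flux through $\partial\Omega$, then
$\int_A\nabla\chi_j\cdot v\dd x=0$, so that $S_jv$ is solenoidal. In
particular, $S_j$ maps $\cE^{m,s}$ into $\cE^{m,s}(G_j)$. We work with
complex-valued fields; for real data one takes real parts at the end.

The first lemma disposes of the pressure.

\begin{lem}\label{lem:comm}
There are compact operators $K_j\colon W^{2,s}\to L^s(G_j)$ such that
\begin{equation}\label{comm}
H_jLS_ju=H_jS_jHLu+K_ju\qquad\text{for all }u\in\cE^{m,s}.
\end{equation}
\end{lem}

\begin{proof}
Since $u$, and with it $\partial_tu$, takes values in $L^s_\sigma$, we have
$Lu=HLu+(I-H)Mu$. As $S_j$ commutes with $\partial_t$, \eqref{comm} holds with
\[
K_j:=H_j[M,S_j]+H_jS_j(I-H)M.
\]
Each term of $[M,S_j]=[M,\chi_j]-MQ_j+Q_jM$ maps $W^{2,s}$ boundedly into
$W^{1,s}_0(A)$. Next, for $v\in W^{2,s}$ write $(I-H)Mv=\nabla\pi$ with
$\int_A\pi\dd x=0$. Since $H_j$ annihilates $\nabla(\chi_j\pi)$,
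\[
H_jS_j\nabla\pi=-H_j\big(\pi\nabla\chi_j+Q_j\nabla\pi\big).
\]
By Poincar\'e's inequality, the field in parentheses has norm at most
$C\norm{\nabla\pi}_s\le C\norm{v}_{2,s}$ in $W^{1,s}_0(A)$. Thus $K_j$ factors
through the compact embedding $W^{1,s}_0(A)\embeds L^s(A)$.
\end{proof}

The second lemma estimates the two pieces. It is essential that no lower-order
term remains in the whole space.

\begin{lem}\label{lem:model}
For $j\in\{0,1\}$ and $u\in\cE^{m,s}(G_j)$, with all norms taken over $G_j$,
\begin{equation}\label{model}
\norm{u}_{E^{m,s}}\le C\big(\norm{H_jLu}_{L^m(L^s)}+\norm{u}_{L^m(L^s)}\big).
\end{equation}
If $j=1$, the last term can be omitted.
\end{lem}

\begin{proof}
Apply (F5) on $(0,2\per)$ to $U:=tu$, for which
$\partial_tU-\nu H_j\Delta U=u+tH_j(Lu-\lambda\partial_1u)$. Restricting the
result to $(\per,2\per)$, we obtain \eqref{model} with the additional term
$C\norm{\partial_1u}_{L^m(L^s)}$. This term is absorbed by means of
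$\norm{\partial_1u}_s\le\delta\norm{u}_{2,s}+C_\delta\norm{u}_s$.

Let $j=1$. Then $H_1Lu=Lu$, and with the Gaussian
\[
\Gamma_\tau(x):=(4\pi\nu\tau)^{-3/2}
\exp\big(-|x-\lambda\tau e_1|^2/(4\nu\tau)\big)
\]
Duhamel's formula reads
\[
u(t)=\Gamma_\tau*u(t-\tau)+\int_0^\tau\Gamma_\sigma*(Lu)(t-\sigma)\dd\sigma
\qquad(\tau>0).
\]
Average it over $\tau\in[N,N+\per]$. Because $\proj u=0$, the average of
$\Gamma_N*u(t-\tau)$ vanishes and may be subtracted. Young's inequality gives
\[
\norm{u}_{L^m(L^s)}
\le\sup_{N\le\tau\le N+\per}\norm{\Gamma_\tau-\Gamma_N}_1\,\norm{u}_{L^m(L^s)}
+(N+\per)\norm{Lu}_{L^m(L^s)}.
\]
The substitution $x=\lambda Ne_1+\sqrt N\,y$ turns $\Gamma_\tau\dd x$ into the
Gaussian measure with centre $\lambda(\tau-N)N^{-1/2}e_1$ and variance
$2\nu\tau/N$. As $N\to\infty$, these parameters tend to $0$ and $2\nu$,
uniformly for $\tau\in[N,N+\per]$. So the supremum is below $\frac12$ for large
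$N$, and $\norm{u}_{L^m(L^s)}\le C\norm{Lu}_{L^m(L^s)}$.
\end{proof}

The third lemma treats a single Fourier mode. No estimate is needed.

\begin{lem}\label{lem:mode}
Let $\lambda\in\R$, $\omega\in\R\setminus\{0\}$ and $g\in C_0^\infty(\Omega)$.
The problem
\[
(i\omega+M)v+\nabla\pi=g,\qquad\Div v=0,\qquad v|_{\partial\Omega}=0
\]
has a solution such that $v\in W^{2,s}$ and $\nabla\pi\in L^s$ for all
$s\in(1,\infty)$.
\end{lem}

\begin{proof}
On the solenoidal fields in $W^{1,2}_0$, the sesquilinear form $\mathfrak a$ of
$i\omega+M$ satisfies
\[
\nu\norm{\nabla v}_2^2=\operatorname{Re}\mathfrak a(v,v),\qquad
|\omega|\norm{v}_2^2\le|\mathfrak a(v,v)|+|\lambda|\norm{\nabla v}_2\norm{v}_2 .
\]
Hence $\norm{v}_{1,2}^2\le C|\mathfrak a(v,v)|$. The Lax--Milgram lemma gives a
weak solution $v$, and de Rham's theorem a pressure
$\pi\in L^2_{\mathrm{loc}}(\overline\Omega)$. In $G_j$,
\[
(i\omega+M)S_jv+\nabla(\chi_j\pi)=g_j
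:=\chi_jg+[M,\chi_j]v+\pi\nabla\chi_j-(i\omega+M)Q_jv .
\]
Suppose that
\begin{equation}\label{boot}
v\in W^{1,s}(G_0)\quad\text{and}\quad\pi\in L^s(G_0).
\end{equation}
Then $g_j\in L^s(G_j)$, and $S_0v\in W^{2,s}(G_0)$ by (F3). The solenoidal
field $S_1v\in W^{1,2}(\R^3)$ has Fourier transform
$(i\omega+\nu|\xi|^2+i\lambda\xi_1)^{-1}\widehat{H_1g_1}$. The polynomial in
parentheses is elliptic and has no real zero, so $S_1v\in W^{2,s}(\R^3)$ by
Mikhlin's theorem. Thus \eqref{boot} implies $v\in W^{2,s}$, and the equation
then gives $\nabla\pi\in L^s$.

Now \eqref{boot} holds for $s\le2$. By Sobolev embedding, the conclusion for
$s=2$ yields \eqref{boot} for $s=6$, and the conclusion for $s=6$ yields it for
every $s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lin}]
We begin with uniqueness. Let $\omega\in\frac{2\pi}{\per}\Z\setminus\{0\}$ and
$g\in C_0^\infty(\Omega)$, and take $v$ from Lemma \ref{lem:mode} with
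$(-\omega,-\lambda)$ in place of $(\omega,\lambda)$. Whatever the exponents of
a solution $(u,p)$, we may test \eqref{Oseen} with $e^{i\omega t}v$. Both
pressures drop out by (F1), and
\[
\int_\T\int_\Omega u\cdot g\,e^{i\omega t}\dd x\dd t
=\int_\T\int_\Omega F\cdot v\,e^{i\omega t}\dd x\dd t.
\]
Since $\proj u=0$, all Fourier coefficients of $u$ are determined by $F$. Hence
so are $u$ and $\nabla p$.

Next we claim that
\begin{equation}\label{below}
\norm{u}_{E^{m,s}}\le C\norm{HLu}_{L^m(L^s)}\qquad\text{for all }u\in\cE^{m,s}.
\end{equation}
Otherwise there is a weakly convergent sequence of unit vectors
$u_k\in\cE^{m,s}$ with $HLu_k\to0$. Its limit solves \eqref{Oseen} with $F=0$
and is therefore zero. Lemmas \ref{lem:compact} and \ref{lem:comm} show that
$H_jLS_ju_k\to0$ in $L^m(L^s(G_j))$. Since $S_0\colon W^{2,s}\to L^s(G_0)$ is
compact, Lemma \ref{lem:compact} also gives $S_0u_k\to0$ in $L^m(L^s(G_0))$. By
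Lemma \ref{lem:model}, $u_k=S_0u_k+S_1u_k\to0$ in $E^{m,s}$, a contradiction.

By \eqref{below}, $HL\colon\cE^{m,s}\to L^m_\bot(L^s_\sigma)$ is injective with
closed range. By Lemma \ref{lem:mode}, the range contains $e^{i\omega t}Hg$ for
all $\omega$ and $g$ as above. These fields span a dense subspace by Fej\'er's
theorem, so $HL$ is an isomorphism. It depends continuously on $\lambda$ in
operator norm. Hence so does its inverse, which is consequently bounded on
$[-\lambda_0,\lambda_0]$. Now $u:=(HL)^{-1}HF$ and $\nabla p:=(I-H)(F-Lu)$
satisfy \eqref{Oseen} and \eqref{est}.
\end{proof}

To include the time average, let $\lambda>0$, $q\in(1,2)$, $r\in(1,\infty)$ and
\[
Z:=X^q_\lambda\oplus\big(E^{q,q}_\bot\cap E^{r,r}_\bot\big),\qquad
Y:=L^q\oplus\big(L^q_\bot(L^q)\cap L^r_\bot(L^r)\big).
\]
The norm of $Y$ is equivalent to $\norm{F}_{L^q(L^q)}+\norm{\osc F}_{L^r(L^r)}$.

\begin{cor}\label{cor:lin}
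The map $(u,\nabla p)\mapsto Lu+\nabla p$ is an isomorphism from
\[
\{u\in Z\mid\Div u=0,\ u|_{\partial\Omega}=0\}\times\{\nabla p\in Y\}
\]
onto $Y$. If $q<\frac32$, its inverse is bounded uniformly for
$\lambda\in(0,\lambda_0]$.
\end{cor}

\begin{proof}
Apply (F4) to $\proj F$, and Theorem \ref{thm:lin} to $\osc F$ with $m=s=q$ and
with $m=s=r$. The last two solutions coincide by uniqueness.
\end{proof}

We write $\sol F$ for the velocity field provided by Theorem \ref{thm:lin} or
Corollary \ref{cor:lin}.

\section{Fully Nonlinear Problem}

From now on $q\in[\frac65,\frac43]$ and $r:=\frac{3q}{3-q}$. The conditions
$u\in Z$ and $\nabla p\in Y$ then describe the solution class of
\cite[Theorem 6.1]{GK}, and \eqref{small} below is the smallness assumption
made there.

\begin{thm}\label{thm:nonlin}
For every $\lambda>0$ there is an $\eps>0$ with the following property. Let
$f\in L^q(L^q)$, $u_*\in W^{1,q}(W^{2-1/r,r}(\partial\Omega))$ and
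$u_\infty\in L^\infty(\T)$ satisfy $\proj u_\infty=\lambda$ and
\begin{equation}\label{small}
\norm{f}_{L^q(L^q)}+\norm{\osc f}_{L^r(L^r)}+\norm{\osc u_\infty}_{L^\infty(\T)}
+\norm{u_*}_{W^{1,q}(W^{2-1/r,r}(\partial\Omega))}\le\eps.
\end{equation}
Then \eqref{NS} has a solution with $u\in Z$ and $\nabla p\in Y$ if and only if
\begin{equation}\label{compat}
\osc u_*\text{ is the trace of some solenoidal field }
\Phi\in E^{q,q}_\bot\cap E^{r,r}_\bot .
\end{equation}
No smallness of $\Phi$ is required. Condition \eqref{compat} holds, for
example, if $u_*\in W^{1,r}(W^{2-1/r,r}(\partial\Omega))$ and the flux
$\int_{\partial\Omega}u_*\cdot n\dd S$ does not depend on time.
\end{thm}

\begin{proof}
If a solution exists, then \eqref{compat} holds with $\Phi=\osc u$. For the
converse, we use a contraction in a space $V\supset Z$ that carries just the
norms needed in H\"older's inequality.

\emph{The nonlinear terms.} Put $a:=\frac{2q}{2-q}$. The assumption on $q$
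gives
\[
\tfrac1q=\tfrac1a+\tfrac12,\qquad\tfrac1r=\tfrac1a+\tfrac16,\qquad
q\le\tfrac{4q}{4-q}\le2\le r\le a\le6,\qquad r\le2q.
\]
In particular $W^{1,r}\embeds L^a\cap L^6$. Let $V:=X^q_\lambda\oplus V_\bot$,
where $V_\bot$ is the space of fields with zero time average in
\[
L^\infty(L^a)\cap L^q(W^{1,q})\cap L^r(W^{1,r}\cap W^{1,6}).
\]
Lemma \ref{lem:embed} yields
\begin{equation}\label{emb}
Z\embeds V,\qquad E^{q,q}_\bot\cap E^{q,6}_\bot\embeds V.
\end{equation}
Split $u,u'\in V$ as $v+w$ and $v'+w'$, with $v=\proj u$ and $v'=\proj u'$.
Since $v\cdot\nabla v'$ is independent of time,
$\osc(u\cdot\nabla u')=\osc(u\cdot\nabla w'+w\cdot\nabla v')$. By H\"older's
inequality,
\begin{align*}
\norm{u\cdot\nabla u'}_{L^q(L^q)}
&\le\norm{u}_{L^\infty(L^a)}\norm{\nabla u'}_{L^q(L^2)},\\
\norm{u\cdot\nabla w'+w\cdot\nabla v'}_{L^r(L^r)}
&\le\norm{u}_{L^\infty(L^a)}\norm{\nabla w'}_{L^r(L^6)}
+\norm{w}_{L^r(L^\infty)}\norm{\nabla v'}_r .
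\end{align*}
The norm of $V$ controls every factor on the right, because
$W^{1,6}\embeds L^\infty$ and $q\le\frac{4q}{4-q}\le2\le r$. It also controls
$\partial_1u$ in $L^q(L^q)\cap L^r(L^r)$. With $b:=\osc u_\infty$ we thus have
\begin{equation}\label{bilinear}
\norm{u\cdot\nabla u'}_Y\le C\norm{u}_V\norm{u'}_V,\qquad
\norm{b\,\partial_1u}_Y\le C\eps\norm{u}_V.
\end{equation}

\emph{The boundary values.} The flux of $h:=\osc u_*$ vanishes. Indeed, for
almost every $t$, H\"older's inequality and $q<\frac32$ give
\begin{equation}\label{flux}
\Big|\int_{\partial\Omega}h\cdot n\dd S\Big|
=\Big|\int_\Omega\Phi\cdot\nabla\big[\chi_0(x/\rho)\big]\dd x\Big|
\le C\rho^{2-3/q}\norm{\Phi(t)}_q\to0\qquad(\rho\to\infty).
\end{equation}
Use (F3) with $g=0$ to extend $h(t)$ to $G_0$, with zero values on
$\partial B_{5R}$, and apply $S_0$. This produces a solenoidal field
$W\in W^{1,q}_\bot(W^{2,r})$ with trace $h$, support in $\overline{G_0}$, and
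norm at most $C\eps$. As $W^{1,q}(W^{2,r})\embeds L^\infty(W^{2,r})$,
\[
\norm{W}_V+\norm{MW}_Y+\norm{\partial_tW}_{L^q(L^q\cap L^6)}\le C\eps .
\]
In the example mentioned in the theorem, the same construction gives
$W\in W^{1,r}_\bot(W^{2,r})$, so that $\Phi=W$ satisfies \eqref{compat}.

Let $U\in X^q_\lambda$ be the solution from (F4) with zero force and boundary
values
$\proj u_*\in W^{2-1/r,r}(\partial\Omega)\embeds W^{2-1/q,q}(\partial\Omega)$.
Set
\[
z:=U+W-\sol(MW)-\sol(\partial_tW).
\]
Then $z$ is solenoidal, its trace is $u_*$, and $Lz$ is a gradient. We estimate
$\sol(MW)$ by Corollary \ref{cor:lin}, and $\sol(\partial_tW)$ by Theorem
\ref{thm:lin} with $m=q$ and $s\in\{q,6\}$. In view of \eqref{emb}, this gives
$\norm{z}_V\le C\eps$. Moreover, $\Phi-W\in\cE^{q,q}$, so that
$\sol L(\Phi-W)=\Phi-W$ by uniqueness. Therefore
\[
z=U+\Phi-\sol(L\Phi)\in Z.
\]

\emph{The fixed point.} By \eqref{bilinear} and Corollary \ref{cor:lin},
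\[
\mathcal N(u):=z+\sol\big(f-b\,\partial_1u-u\cdot\nabla u\big)
\]
maps $V$ into $Z\subset V$. With a constant $C_0$ independent of $\eps$,
\[
\norm{\mathcal N(0)}_V\le C_0\eps,\qquad
\norm{\mathcal N(u)-\mathcal N(u')}_V
\le C_0\big(\eps+\norm{u}_V+\norm{u'}_V\big)\norm{u-u'}_V .
\]
If $C_0(1+4C_0)\eps\le\frac12$, then $\mathcal N$ is a contraction of the
closed ball of radius $2C_0\eps$ in $V$ into itself. Its fixed point $u$ lies
in $Z$, is solenoidal, and has trace $u_*$. The field
$f-b\,\partial_1u-u\cdot\nabla u-Lu$ belongs to $Y$ and is a gradient
$\nabla p$. Since $u_\infty=\lambda+b$, the pair $(u,p)$ solves \eqref{NS}.
\end{proof}

\begin{rem}\label{rem:counter}
Condition \eqref{compat} is absent from \cite[Theorem 6.1]{GK}, where a lifting
of the boundary values with this property is asserted in the proof. It does not
follow from \eqref{small}, for two independent reasons. First,
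$u_*=\delta\sin(2\pi t/\per)\,x/|x|^3$ violates \eqref{flux} for every
$\delta\neq0$. Second, let $u_*=\eta(t)e_1$ with $\proj\eta=0$, so that the flux
is zero. If \eqref{compat} holds, then
\[
-|\mathcal{B}|\,\eta(t)=\int_{\partial\Omega}x_1\,u_*\cdot n\dd S
=\int_\Omega\Phi(t)\cdot\nabla(\chi_0x_1)\dd x,
\]
and hence $\eta\in W^{1,r}(\T)$. This excludes every
$\eta\in W^{1,q}(\T)\setminus W^{1,r}(\T)$, however small. In both cases
\eqref{NS} has no solution with $u\in Z$. Thus \eqref{compat} removes precisely
those small data for which the original statement fails.
\end{rem}

\end{document}
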